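\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newcommand{\mf}[1]{{\mathfrak{#1}}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\mca}[1]{{\mathcal{#1}}}

\title{A short proof of the cohomological criterion for parameter rigidity of actions of solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Maruhashi's theorem that a locally free action of a solvable Lie group is parameter rigid if certain twisted first cohomologies of its orbit foliation vanish. It rests on one observation: when a cocycle is constant modulo a normal vector subgroup, its barycenter is a homomorphism.

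We also reprove his two refinements of this criterion, under weaker assumptions, and his application to mapping tori. Birkhoff's ergodic theorem takes the place of the rigidity theorems for quasiisometries on which two of the original proofs depend.
\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $S$ is a connected simply connected solvable Lie group with Lie algebra $\mf{s}$, $M$ is a closed manifold, and $\rho_0$ is a locally free right action of $S$ on $M$ with orbit foliation $\mca{F}$. Actions, maps and forms are $C^\infty$, and we write $xs$ for $\rho_0(x,s)$. A second locally free action $\rho$ of $S$ with orbit foliation $\mca{F}$ is {\em parameter equivalent} to $\rho_0$ if
\begin{equation}\label{conj}
F(xs)=\rho\left(F(x),\Phi(s)\right)\qquad(x\in M,\ s\in S)
\end{equation}
for some automorphism $\Phi$ of $S$ and some diffeomorphism $F$ of $M$ which preserves each leaf and is homotopic to the identity through smooth maps preserving each leaf. When this holds for all such $\rho$, the action $\rho_0$ is called {\em parameter rigid}.

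For nilpotent $S$, Maruhashi \cite{Ma1,Ma3}, extending work of dos Santos \cite{dS} on Heisenberg groups, characterized parameter rigidity by the equality $H^1(\mca{F})=H^1(\mf{s})$. For solvable groups this equality is not enough \cite[Section 6]{Ma2}, and one needs twisted coefficients.

We view each $X\in\mf{s}$ as a vector field on $M$ by means of $\rho_0$, and let $\omega_0$ be the $\mf{s}$--valued leafwise $1$--form with $\omega_0(X)=X$. A representation $\pi$ of $\mf{s}$ on a finite dimensional real vector space $V$ gives the differential $D=d_{\mca{F}}+\pi\omega_0\wedge$ on $V$--valued leafwise forms, with cohomology $H^*(\mca{F};\pi)$. The forms with constant coefficients make up the complex computing $H^*(\mf{s};\pi)$. We say that {\em the cohomology vanishes for $\pi$} if $H^1(\mf{s};\pi)\to H^1(\mca{F};\pi)$ is onto, that is, if every $1$--form $\eta$ with $D\eta=0$ can be written as
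\begin{equation}\label{vanish}
\eta=\theta\omega_0+Du,\qquad\theta\colon\mf{s}\to V\text{ linear},\quad u\colon M\to V.
\end{equation}
This property passes to direct summands. In \cite{Ma2} it is written $H^1(\mca{F};\pi)=H^1(\mf{s};\pi)$, because the map is always injective; we will not need the injectivity.

Let $\mf{n}$ be the nilradical of $\mf{s}$. A subspace $\mf{h}$ with $[\mf{s},\mf{s}]\subset\mf{h}\subset\mf{n}$ is a nilpotent ideal. Put $\mf{h}^0=\mf{s}$, $\mf{h}^1=\mf{h}$ and $\mf{h}^{i+1}=[\mf{h},\mf{h}^i]$ for $i\geq1$. The adjoint representation induces a representation $\ad$ of $\mf{s}/\mf{h}$, and hence of $\mf{s}$, on
\begin{equation*}
\Gr_\mf{h}(\mf{s})=\bigoplus_{i\geq0}\mf{h}^i/\mf{h}^{i+1}.
\end{equation*}
Our aim is a short proof of the main theorem of \cite{Ma2}.

\begin{thm}[Maruhashi {\cite[Theorem 3]{Ma2}}]\label{main}
Let $[\mf{s},\mf{s}]\subset\mf{h}\subset\mf{n}$. Suppose that, for every surjective homomorphism $\varphi\colon\mf{s}\to\mf{s}/\mf{h}$, the cohomology vanishes for the representation $\ad\circ\varphi$ on $\Gr_\mf{h}(\mf{s})$. Then $\rho_0$ is parameter rigid.
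\end{thm}

The only earlier proof we know is the original one. It splits the Maurer--Cartan equation of $\rho$ into components and makes them constant one at a time, by gauge transformations computed from the derivative of the exponential map. After a separately treated first step, each component satisfies an inhomogeneous equation. The resulting obstruction in $H^2(\mf{s};\pi)$ is removed by a cochain retraction built from an invariant measure. Finally, a quoted result turns the gauge equivalence into a parameter equivalence.

We keep from \cite{Ma1,Ma2} the induction along the filtration and the use of an invariant measure, but we average the group valued cocycle itself. Its barycenter is automatically a homomorphism (Lemma \ref{bary}), as in the classical averaging proof that an extension of a finite group by a real vector space splits. Thus no obstruction has to be computed. The Maurer--Cartan equation, second cohomology, the retraction and the gauge computations all drop out, and every step of the induction, including the first, is the same lemma. Section \ref{general} contains the whole proof, with the passage to parameter equivalence included.

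The remaining sections simplify the proofs of the three theorems which accompany Theorem \ref{main} in \cite{Ma2}. In the first two, a single $\varphi$ suffices, namely the natural projection.

\begin{thm}\label{volume}
Suppose that $\mf{s}$ is not unimodular and that $\dim\mf{s}/\mf{n}=1$. If the cohomology vanishes for $\ad$ on $\Gr_\mf{n}(\mf{s})$, then $\rho_0$ is parameter rigid.
\end{thm}

This is \cite[Theorem 4]{Ma2} without the assumption that $M$ is orientable. Our proof is a leafwise, infinitesimal version of the volume argument used there, which goes back to Matsumoto and Mitsumatsu \cite{MM}.

\begin{thm}\label{split}
Suppose that $[\mf{s},\mf{s}]$ is abelian and that $\ad X$ has only real eigenvalues for every $X\in\mf{s}$. If the cohomology vanishes for $\ad$ on $\Gr_{[\mf{s},\mf{s}]}(\mf{s})$, then $\rho_0$ is parameter rigid.
\end{thm}

This contains \cite[Theorem 5]{Ma2}, which treats the groups $\bb{R}^n\rtimes\bb{R}^k$ defined by positive diagonal matrices and assumes vanishing for all $\varphi$ induced by automorphisms of $S$.

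For the last theorem, let $A\in\GL(n,\bb{Z})$, let $V\subset\bb{R}^n$ be an $A$--invariant subspace, and let $B\in\End(V)$ satisfy $e^B=A|_V$. Let $M$ be the quotient of $\bb{T}^n\times\bb{R}$ by $(x,t)\mapsto(Ax,t+1)$. The group $S=V\rtimes_{e^{tB}}\bb{R}$ acts on $M$ by
\begin{equation*}
(x,t)(v,r)=\left(x+e^{tB}v,\,t+r\right).
\end{equation*}

\begin{thm}[Maruhashi {\cite[Theorem 6]{Ma2}}]\label{torus}
This action is parameter rigid provided that:
\begin{enumerate}
\item there are a basis $v_1,\ldots,v_p$ of $V$ and $C,\alpha>0$ with $\max_j|m\cdot v_j|\geq C\|m\|^{-\alpha}$ for all $m\in\bb{Z}^n\setminus\{0\}$;
\item $e^{\bb{Z}B}$ and $e^{\bb{R}B}$ have the same Zariski closure in $\GL(V)$;
\item $A|_V$ fixes no nonzero vector;
\item some eigenvalue of $A|_V$ lies off the unit circle.
\end{enumerate}
\end{thm}

The first cases of Theorem \ref{torus} are due to Matsumoto and Mitsumatsu \cite{MM}. Theorems 5 and 6 of \cite{Ma2} depend on rigidity theorems for quasiisometries, due to Ogasawara \cite{Og} and to Farb and Mosher \cite{FM} respectively. We replace both by Proposition \ref{key}, which needs only Birkhoff's theorem. The idea of studying quasiisometries of amenable groups through invariant measures comes from Shalom \cite{Sh}; for related averaging arguments on nilpotent groups see Cantrell \cite{Ca} and Antonelli and Young \cite{AY}. We also replace the Mayer--Vietoris computation of \cite{Ma2} by a direct use of Fourier series.

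\section{The general criterion for parameter rigidity}\label{general}
We use two classical facts. First, $S$ is amenable, so each of its actions on $M$ preserves a Borel probability measure. Fix such a measure $\mu$ for $\rho_0$. Second, a connected simply connected solvable Lie group $Q$ is diffeomorphic to a Euclidean space, and every connected Lie subgroup $K$ of $Q$ is closed and simply connected \cite{Ch}. So $K\backslash Q$ is a contractible manifold, and it is compact only if $K=Q$.

\subsection{Barycenters of cocycles}
A {\em cocycle} with values in a Lie group $Q$ is a map $c\colon M\times S\to Q$ with $c(x,st)=c(x,s)c(xs,t)$. It is {\em constant} if it does not depend on $x$, in which case it is a homomorphism. For $P\colon M\to Q$ we have the cocycle
\begin{equation*}
c^P(x,s)=P(x)c(x,s)P(xs)^{-1}.
\end{equation*}

\begin{lem}\label{bary}
Let $V$ be a closed normal subgroup of $Q$ isomorphic to a vector space, and let $c$ be a $Q$--valued cocycle which modulo $V$ is a constant cocycle $\Psi\colon S\to Q/V$. Let $\Pi(s)\in\GL(V)$ be conjugation by $\Psi(s)$. If the cohomology vanishes for the derivative $\pi$ of $\Pi$, then $c^u$ is constant for some $u\colon M\to V$.
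\end{lem}

\begin{proof}
We write $V$ additively. For fixed $s$, the map $c(\cdot,s)$ takes values in one coset of $V$, which is an affine space. Let $\Phi(s)$ be its barycenter with respect to $\mu$. In other words, there is a unique factorization
\begin{equation*}
c(x,s)=b(x,s)\Phi(s),\qquad b(x,s)\in V,\qquad\int b(x,s)\,d\mu(x)=0.
\end{equation*}
Both factors are smooth, as $b(x,s)=\int c(x,s)c(y,s)^{-1}d\mu(y)$. The cocycle identity reads
\begin{equation*}
b(x,st)\,\Phi(st)=\bigl(b(x,s)+\Pi(s)b(xs,t)\bigr)\,\Phi(s)\Phi(t).
\end{equation*}
Since $\mu$ is invariant, the term in parentheses has mean zero. By uniqueness, $\Phi$ is a homomorphism and
\begin{equation}\label{linear}
b(x,st)=b(x,s)+\Pi(s)b(xs,t).
\end{equation}

It remains to apply the hypothesis to this linear equation. Let $o_x(s)=xs$. The form $o_x^*\omega_0$ on $S$ does not depend on $x$, and $d\Pi=\Pi\,o_x^*(\pi\omega_0)$. Hence $d(\Pi\,o_x^*\xi)=\Pi\,o_x^*D\xi$ for every $V$--valued leafwise form $\xi$. Define a leafwise $1$--form by $\eta_x(X)=\frac{d}{dr}b(x,e^{rX})|_{r=0}$. Differentiating \eqref{linear} at $t=1$ gives $d\,b(x,\cdot)=\Pi\,o_x^*\eta$, so $D\eta=0$. Take $\theta$ and $u$ as in \eqref{vanish}. Then
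\begin{equation*}
s\longmapsto c^u(x,s)\Phi(s)^{-1}=u(x)+b(x,s)-\Pi(s)u(xs)
\end{equation*}
is zero at $s=1$ and has differential $\Pi\,o_x^*(\theta\omega_0)$. Therefore it does not depend on $x$.
\end{proof}

\subsection{The cocycle of a second action}
From now on $\rho$ is a locally free action of $S$ with orbit foliation $\mca{F}$. The reduction of parameter equivalence to a question about cocycles is known \cite{MM,A}. We prove it here to keep the argument self-contained.

The maps $\rho_0(x,\cdot)$ and $\rho(x,\cdot)$ are universal coverings of the same leaf. So there is a unique diffeomorphism $a(x,\cdot)$ of $S$ with
\begin{equation*}
xs=\rho\left(x,a(x,s)\right),\qquad a(x,1)=1,
\end{equation*}
and uniqueness of lifts gives the cocycle identity for $a$. To see that $a$ is smooth, use a chart $(z,g)\mapsto\rho(z,g)$, with $z$ in a small transversal through a point $x_0$. For $(x,s)$ near $(x_0,1)$ we have $a(x,s)=g(x)^{-1}g(xs)$. Thus $a$ is smooth near $M\times\{1\}$, and hence everywhere by the cocycle identity.

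For any $P\colon M\to S$ we have $a^P(x,s)P(xs)=P(x)a(x,s)$. As $a(x,\cdot)$ is onto, this gives
\begin{equation}\label{cover}
a^P(x,S)\,P(M)=S\qquad\text{for all }x\in M.
\end{equation}

\begin{lem}\label{reduce}
Let $P\colon M\to S$.
\begin{enumerate}
\item If $a^P$ is constant modulo a connected normal Lie subgroup $H$, then the resulting homomorphism $\Psi\colon S\to S/H$ is onto.
\item If $a^P$ is constant, then $\rho$ is parameter equivalent to $\rho_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{cover}, the connected subgroup $\Psi(S)$ is cocompact in $S/H$, so it equals $S/H$.

(2) By (1) the endomorphism $\Phi=a^P$ is onto, so it is an automorphism of the simply connected group $S$. The map $F(x)=\rho(x,P(x)^{-1})$ satisfies \eqref{conj}, since
\begin{equation*}
F(xs)=\rho\left(x,a(x,s)P(xs)^{-1}\right)=\rho\left(x,P(x)^{-1}\Phi(s)\right).
\end{equation*}
Composing $P$ with a smooth contraction of $S$ to $1$ gives a homotopy from $F$ to the identity through maps preserving each leaf. By \eqref{conj}, $dF_x$ is invertible on $T\mca{F}$. It is also invertible on $TM/T\mca{F}$, where it agrees with the differential of the diffeomorphism $y\mapsto\rho(y,P(x)^{-1})$. So $F$ is a local diffeomorphism of a closed manifold, and hence a covering. Being homotopic to the identity, it has one sheet.
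\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $H_i$ be the connected normal subgroup of $S$ with Lie algebra $\mf{h}^i$, and put $H=H_1$. The exponential map identifies $\mf{h}^i/\mf{h}^{i+1}$ with the vector group $H_i/H_{i+1}$, and $\Ad$ with conjugation. We construct maps $P_i\colon M\to S$ such that $a^{P_i}$ modulo $H_i$ is a constant cocycle $\Psi_i\colon S\to S/H_i$, each $\Psi_{i+1}$ lifting $\Psi_i$. Start with $P_0=1$.

Given $P_i$, apply Lemma \ref{bary} to $a^{P_i}$ modulo $H_{i+1}$, with $Q=S/H_{i+1}$ and $V=H_i/H_{i+1}$. For $i=0$ the representation $\pi$ is the trivial summand $\mf{s}/\mf{h}$ of $\Gr_\mf{h}(\mf{s})$. For $i\geq1$ it is the summand $\mf{h}^i/\mf{h}^{i+1}$ of $\ad\circ\varphi$, where $\varphi=d\Psi_1$ is surjective by Lemma \ref{reduce}(1). In both cases the cohomology vanishes, and we obtain $u\colon M\to H_i/H_{i+1}$. Lift it to $\tilde{u}\colon M\to H_i$, using a linear section of $\mf{h}^i\to\mf{h}^i/\mf{h}^{i+1}$ and the exponential map, and put $P_{i+1}=\tilde{u}P_i$.

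For large $i$ we have $H_i=\{1\}$, and Lemma \ref{reduce}(2) finishes the proof. \qed

\medskip
Only one $\varphi$ was used for each $\rho$. So, as in \cite{Ma2}, the proof gives a more precise statement.

\begin{prop}\label{precise}
Suppose that the cohomology vanishes for the trivial representation on $\mf{s}/\mf{h}$. Then there is $P\colon M\to S$ such that $a^P$ modulo $H$ is a surjective homomorphism $\Psi\colon S\to S/H$. If the cohomology also vanishes for $\ad\circ\,d\Psi$ on $\mf{h}^i/\mf{h}^{i+1}$ for all $i\geq1$, then $\rho$ is parameter equivalent to $\rho_0$.
\end{prop}

\section{The criterion for nonunimodular groups}
We prove Theorem \ref{volume}. Take $\mf{h}=\mf{n}$, let $P$ and $\Psi$ be as in Proposition \ref{precise}, and put $\varphi=d\Psi$. It suffices to show that $\varphi$ is the natural projection. The functional $\tau(X)=\tr\ad X$ is zero on $\mf{n}$, and by our assumptions it induces an isomorphism $\mf{s}/\mf{n}\to\bb{R}$. So we must show that $\tau(\varphi X)=\tau(X)$ for all $X\in\mf{s}$.

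Let $\omega$ be the form defined for $\rho$ as $\omega_0$ was for $\rho_0$, so that $\omega_x(X)=\frac{d}{dr}a(x,e^{rX})|_{r=0}$. Put $h=\log\det\Ad P$. Applying $\log\det\Ad$ to the congruence $a^P\equiv\Psi$ and differentiating, we get
\begin{equation}\label{modular}
\tau(\omega(X))=\tau(\varphi X)+Xh.
\end{equation}

Let $X_1,\ldots,X_m$ be a basis of $\mf{s}$, and let $Y_1,\ldots,Y_m$ be the corresponding vector fields of $\rho$. Let $\Omega_0$ and $\Omega$ be the leafwise volume forms dual to the frames $(X_i)$ and $(Y_i)$, and write $\Omega=\pm e^j\Omega_0$. Their Lie derivatives are $\mca{L}_X\Omega_0=-\tau(X)\Omega_0$ and $\mca{L}_{Y_i}\Omega=-\tau(X_i)\Omega$. So the divergence with respect to $\Omega$ satisfies $\dv X=Xj-\tau(X)$, and for any leafwise vector field $Z=\sum f_iY_i$,
\begin{equation*}
\dv Z+\tau(\omega(Z))=\sum Y_if_i.
\end{equation*}
The right side has mean zero for a $\rho$--invariant probability measure. For $Z=e^{-j-h}X$, the left side equals $e^{-j-h}\left(\tau(\varphi X)-\tau(X)\right)$ by \eqref{modular}. Hence $\tau(\varphi X)=\tau(X)$. \qed

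\section{The criterion given by the ergodic theorem}

\subsection{A restriction on the coefficients}
Suppose that $V=[S,S]$ is abelian, and take $\mf{h}=[\mf{s},\mf{s}]$. Both $V$ and $S/V$ are vector groups. Let $p\colon S\to S/V$ be the projection, and let $R(t)\in\GL(V)$ be conjugation by $t\in S/V$. The surjection $\Psi$ of Proposition \ref{precise} has the form $\varphi\circ p$ with $\varphi\in\GL(S/V)$, and the only representation left to consider is $R\circ\varphi$.

\begin{prop}\label{key}
Suppose that $p(a^P(x,s))=\varphi(p(s))$ for all $x$ and $s$, where $\varphi\in\GL(S/V)$. Then there is $L\in\GL(V)$ such that $R(\varphi t)^{-1}LR(t)$ is bounded for $t\in S/V$.
\end{prop}

\begin{proof}
Put $c=a^P$. Its restriction $f$ to $M\times V$ has values in $V$ and satisfies
\begin{equation*}
f(x,v+w)=f(x,v)+f(xv,w).
\end{equation*}
By compactness of $M$, the maps $f(x,\cdot)$ therefore have a common Lipschitz constant $C$. For each $V$--invariant probability measure $\nu$ on $M$, the formula $L_\nu v=\int f(x,v)\,d\nu(x)$ defines a linear map of norm at most $C$.

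\smallskip
\noindent{\em Boundedness.} Fix $s\in S$ and put $t=p(s)$. Write $c(x,s)=g(x)s'$ with $s'\in p^{-1}(\varphi t)$ fixed and $g\colon M\to V$. For $v\in V$ and $v'=R(t)v$ we have $sv=v's$. Expanding $c(x,sv)=c(x,v's)$ gives
\begin{equation*}
R(\varphi t)f(xs,v)+g(x)=f(x,v')+g(xv').
\end{equation*}
On integrating against $\nu$, the terms with $g$ cancel. We get $R(\varphi t)L_{\nu s}=L_\nu R(t)$, where $\nu s$ is the image of $\nu$ under $x\mapsto xs$; this measure is $V$--invariant because $V$ is normal. Hence $\|R(\varphi t)^{-1}L_\nu R(t)\|\leq C$.

\smallskip
\noindent{\em Invertibility.} Choose $\nu$ ergodic for $V$ and put $L=L_\nu$. For each $v$, Birkhoff's theorem shows that $f(x,nv)/n$ converges almost everywhere to a function of mean $Lv$. The limit is $V$--invariant, since
\begin{equation*}
f(xw,nv)-f(x,nv)=f(x(nv),w)-f(x,w)
\end{equation*}
is bounded in $n$. So it equals $Lv$ almost everywhere. Using a countable dense set of $v$ and the Lipschitz bound, we find a point $x$ such that
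\begin{equation}\label{limit}
f(x,nv)/n\to Lv\quad\text{uniformly for $v$ in bounded sets.}
\end{equation}
(This is the easy Lipschitz case of the ergodic theorem in \cite{BD}.)

Next, for every $y\in M$, all points of $V$ lie within a bounded distance of $f(y,V)$. Indeed, by \eqref{cover} any $w\in V$ equals $c(y,s)k$ for some $s\in S$ and $k\in P(M)$. Then $p(s)=-\varphi^{-1}p(k)$, so $s=vs_0$ with $v\in V$ and $s_0$ in a fixed compact set $K$. Thus $w-f(y,v)=c(yv,s_0)k$ lies in the compact set $V\cap c(M\times K)P(M)$.

Suppose that a nonzero linear functional $\ell$ on $V$ satisfies $\ell\circ L=0$. By the last paragraph, the open sets $\{y\mid\ell f(y,v)>1\}$, $v\in V$, cover $M$. Those with $v$ in some finite set $E$ already cover it. Start at $x$ and move $n$ times, each time by an element $v\in E$ with $\ell f(y,v)>1$ at the current point $y$. The sum $w_n$ of these elements satisfies $\ell f(x,w_n)>n$. But $w_n/n$ is bounded, so $\ell f(x,w_n)/n\to0$ by \eqref{limit}. This contradiction shows that $L$ is invertible.
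\end{proof}

\subsection{Proof of Theorem \ref{split}}
Take $P$ from Proposition \ref{precise} and $L$ from Proposition \ref{key}, and fix $t\in S/V$. The entries of $r\mapsto R(r\varphi t)^{-1}LR(rt)$ are linear combinations of functions $r^ke^{\lambda r}$ with $\lambda$ real. Being bounded on $\bb{R}$, they are constant. Thus $LR(t)=R(\varphi t)L$, and the representations $R\circ\varphi$ and $R$ are isomorphic. The cohomology vanishes for the derivative of $R$ by assumption, so Proposition \ref{precise} applies. \qed

\section{Parameter rigidity of actions on mapping tori}
We prove Theorem \ref{torus}. Here $\mf{s}=V\oplus\bb{R}T$, with $[T,X]=BX$ for $X\in V$. On $\bb{T}^n\times\bb{R}$, the field $T$ is $\partial/\partial t$, and $X\in V$ is the derivative along $\bb{T}^n\times\{t\}$ in the direction $e^{tB}X$. For $\kappa\in\bb{R}$, let $\pi_\kappa$ be the representation of $\mf{s}$ on $V$ with $\pi_\kappa(V)=0$ and $\pi_\kappa(T)=\kappa B$.

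\subsection{Reduction to three coefficients}
By condition 3, $B$ is invertible, so $[S,S]=V$ and $R(t)=e^{tB}$. We show below that the cohomology vanishes for $\pi_0$, $\pi_1$ and $\pi_{-1}$. Granting this, Proposition \ref{precise} is available, since $\pi_0$ is a nonzero multiple of the trivial representation. The map $\varphi\in\GL(S/V)$ is multiplication by some $\kappa\neq0$, and it is enough to check that $\kappa=\pm1$.

By Proposition \ref{key}, $G_t=e^{-\kappa tB}Le^{tB}$ is bounded for some invertible $L$. Put $N(t)=\max\left(\|e^{tB}\|,\|e^{-tB}\|\right)$. The identities
\begin{equation*}
e^{tB}=L^{-1}e^{\kappa tB}G_t,\qquad e^{-\kappa tB}=G_te^{-tB}L^{-1}
\end{equation*}
show that $\log N(t)-\log N(\kappa t)$ is bounded. As $|t|\to\infty$, the quotient $(\log N(t))/|t|$ tends to the maximum of $|\operatorname{Re}\lambda|$ over the eigenvalues $\lambda$ of $B$. This is positive by condition 4, so $|\kappa|=1$.

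\subsection{Vanishing by Fourier series}
Let $\kappa\in\{0,1,-1\}$, and let $\eta$ be a $V$--valued leafwise $1$--form with $D\eta=0$ for $\pi_\kappa$. This means that, for $X,Y\in V$,
\begin{gather}
X\eta(Y)=Y\eta(X),\label{closed1}\\
X\eta(T)=(T+\kappa B)\eta(X)-\eta(BX).\label{closed2}
\end{gather}
Lift $\eta$ to $\bb{T}^n\times\bb{R}$, and let $\eta_m(t)X$ be the $m$-th Fourier coefficient of $\eta(X)(\cdot,t)$. For each $m\neq0$ choose $v$ among $v_1,\ldots,v_p$ with $|m\cdot v|\geq C\|m\|^{-\alpha}$, and put
\begin{equation*}
u_m(t)=\frac{\eta_m(t)e^{-tB}v}{2\pi i\,m\cdot v},\qquad u(x,t)=\sum_{m\neq0}u_m(t)e^{2\pi i\,m\cdot x}.
\end{equation*}
The $u_m$ and their derivatives decay faster than any power of $\|m\|$, locally uniformly in $t$, so $u$ is smooth. By \eqref{closed1} with $Y=e^{-tB}v$, each function $\eta(X)-Xu$ is constant on every torus $\bb{T}^n\times\{t\}$. Moreover $u$ is the only function with this property and with mean zero on every torus. So $u$ is real and descends to $M$.

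After subtracting $Du$ from $\eta$, we have $\eta(X)=\Lambda_tX$ for $X\in V$, where $\Lambda_t\in\End(V)$ has period $1$. Now the right side of \eqref{closed2} is constant on each torus, while the left side has mean zero there. So both sides are zero.

The vanishing of the right side says that $\Lambda_t'=\Lambda_tB-\kappa B\Lambda_t$, that is, $\Lambda_t=e^{-\kappa tB}\Lambda_0e^{tB}$. By periodicity, the set $\{g\in\GL(V)\mid\Lambda_0g=g^\kappa\Lambda_0\}$ contains $e^{\bb{Z}B}$. It is Zariski closed because $\kappa$ is an integer, so it contains $e^{\bb{R}B}$ by condition 2. Hence $\Lambda_t$ is constant.

The vanishing of the left side and condition 1 show that $\eta(T)$ depends only on $t$, say $\eta(T)=\sum_{k\in\bb{Z}}\gamma_ke^{2\pi ikt}$. By condition 3, $2\pi ik+\kappa B$ is invertible for every $k\neq0$. So
\begin{equation*}
w(t)=\sum_{k\neq0}(2\pi ik+\kappa B)^{-1}\gamma_ke^{2\pi ikt}
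\end{equation*}
is a smooth $V$--valued function on $M$. The form $\eta-Dw$ takes the constant values $\gamma_0$ on $T$ and $\Lambda_0X$ on $X\in V$. This is \eqref{vanish}, and Theorem \ref{torus} follows. \qed

\end{document}
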